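# A short boundary-flux proof of the tunneling bound for quantum graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Harrell–Maltsev pointwise tunneling bound for quantum-graph eigenfunctions. It uses one application of the product rule, the Cauchy–Schwarz inequality and Taylor's formula. It gives a stronger estimate, in terms of boundary data alone, in which equality is attained. The prefactor printed by Harrell and Maltsev needs a correction. We prove the corrected bound for all parameters, and the printed bound for exactly those parameters for which it is true.

## 1. Introduction

### Setting

Let $\Gamma$ be a connected metric graph in which every bounded set meets only finitely many edges. This holds if the degrees are bounded and the edge lengths are bounded below, as in [HM2]. Let $V$ be real and locally integrable. An *eigenfunction* is a continuous $\psi\in L^2(\Gamma)$ such that
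$$\psi''=(V-E)\psi$$
on the edges and the outgoing derivatives at each vertex sum to zero (Kirchhoff's condition). We take $\psi$ real. The bounds (HM), (2) and (3) below extend to complex $\psi$ by squaring and adding the bounds for the real and imaginary parts.

A *barrier* is an open set $\Omega\subset\Gamma$, possibly unbounded, with finite nonempty boundary and with $V\ge E$ on $\Omega$. The main example is the tunneling region $\mathcal T_E=\{V>E\}$, or one of its components. Put
$$d(x)=\operatorname{dist}(x,\partial\Omega),\qquad \rho(x)=\rho_A(x,\partial\Omega)=\inf_P\int_P\sqrt{(V-E)_+},$$
where $P$ runs over the paths from $x$ to $\partial\Omega$. The function $\rho$ is the Agmon distance to the boundary.

Regard the boundary points as vertices. An *exit* is an edge-end at a boundary point that lies outside $\Omega$. Let $\psi_j(t)$ be the value of $\psi$ at distance $t$ along the $j$th exit. The *flux* is
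$$\Phi=\sum_j\psi_j(0)\psi_j'(0).$$

We say that $\Omega$ has *collars of length $\ell$* if every boundary point has an exit, and the segments $0\le t\le\ell$ of the exits lie within edges and do not overlap. We write $I$ for the union of these segments. This is the configuration used in [HM2, §3].

### Previous results

Exponential weights with $|\rho'|^2\le V-E$ go back to Lithner [L] and Agmon [A]; see also [HeS, HiS]. Harrell and Maltsev [HM1] adapted the method to quantum graphs, without explicit constants. Akduman and Pankov [AP] bounded the decay rate in terms of the distance to the essential spectrum. In $\mathbb R^n$, Steinerberger [S] proved an explicit pointwise Agmon bound under the extra hypothesis $\Delta\rho\ge0$.

The best explicit bound on quantum graphs that I know is the main tunneling result of [HM2], Theorem 3.1. I refer throughout to the arXiv text of that paper. For $V\ge0$, $\Omega=\mathcal T_E$ and $d(x)\ge\ell$, it asserts
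$$|\psi(x)|\le\frac{\sqrt{d(x)}}{\ell}\,\|\psi\|_{L^2(I)}\,e^{-\rho(x)}.\tag{HM}$$

The argument in [HM2], the only one I know, introduces a cutoff $\eta$ on the collars and a weight $F$. With $H$ the Schrödinger operator, it evaluates $F^2\eta\psi\,(H-E)(\eta\psi)$ in two ways, using two lemmas from [HM1]. It then removes $\psi'$ and $\eta''$ by a further rearrangement, disposes of two total derivatives, and relaxes the smoothness of $\eta$. The last step is Cauchy–Schwarz along a path.

Two terms are lost when that argument passes from an interval to a general graph. The path must continue to a zero of $\eta$, so its length is $d+\ell$. Also, the term $(V-E)\eta^2\psi^2$ has the unfavorable sign on the collars and cannot be discarded. Restoring both terms gives inequality (2) below. Theorem 3 shows that (HM) is false without a correction.

### Results

**Theorem 1 (boundary form).** *Let $\Omega$ be a barrier, let $x\in\Omega$, and let $b$ be a boundary point nearest to $x$. Then $\Phi\ge0$ and*
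$$\bigl|e^{\rho(x)}\psi(x)-\psi(b)\bigr|\le\sqrt{d(x)\,\Phi}.\tag{1}$$

**Theorem 2 (the Harrell–Maltsev theorem, corrected).** *If the barrier $\Omega$ has collars of length $\ell$, then for every $x\in\Omega$,*
$$\psi(x)^2\le(d(x)+\ell)\,e^{-2\rho(x)}K,\qquad K=\int_I\Bigl[\frac1{\ell^2}+\Bigl(1-\frac t\ell\Bigr)^2(E-V)\Bigr]\psi^2.\tag{2}$$
*In particular, if $\mu\ge0$ and $E-V\le\mu$ on $I$, then*
$$|\psi(x)|\le\frac{\sqrt{(d(x)+\ell)(1+\mu\ell^2)}}{\ell}\,\|\psi\|_{L^2(I)}\,e^{-\rho(x)}.\tag{3}$$

When $V\ge0$ one can take $\mu=E$. For the last result, let $E=k^2$ with $k>0$, and put
$$c_p(t)=\cos kt+\frac pk\sin kt.$$

**Theorem 3 (exact range of the printed bound).** *Fix $E,\ell,d>0$. Inequality (HM) holds for all graphs, potentials $V\ge0$, eigenfunctions and points with these parameters if and only if*
$$\bigl(1+\sqrt{dp}\bigr)^2\le\frac d{\ell^2}\int_0^\ell c_p(t)^2\,dt\qquad\text{for all }p\ge0.\tag{4}$$
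*In particular, it holds if $E\ell^2\le1$ and $d\ge12\ell$. It fails if $E\ell^2\ge3$ or $d\le3\ell$. No absolute constant on its right side makes it true for all parameters.*

Section 2 contains the entire proof of the tunneling bound. It needs no cutoff on the collars, no commutator computation, and no lemma from earlier work. It also covers unbounded barriers assuming only $\psi\in L^2$. Sections 3 and 4 show that nothing has been lost in strength.

Completing the square with the weight $e^\rho$ is Agmon's classical idea. The unweighted flux identity appears in [HM1, §2], and Cauchy–Schwarz along a path is used in [HM2]. The new step is to stop at the boundary of the barrier. The two numbers needed there are controlled by the value and slope of the single function $\sum_j\psi_j^2$, so Taylor's formula finishes the proof. To my knowledge, the sharp inequality (1) and Theorem 3 are also new.

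## 2. The proof

**Proof of Theorem 1.** Let $F=e^\rho$. By the triangle inequality, $|\rho(y)-\rho(z)|\le\int_y^z\sqrt{V-E}$ along any segment of $\overline\Omega$. So $F$ is continuous, locally absolutely continuous on edges, and satisfies $F'^2\le(V-E)F^2$ almost everywhere in $\Omega$. The product rule gives
$$(F^2\psi\psi')'=F^2\psi'^2+2FF'\psi\psi'+(V-E)F^2\psi^2\ \ge\ \bigl((F\psi)'\bigr)^2.\tag{5}$$

If $\Omega$ is bounded, integrate (5) over its edges. By Kirchhoff's condition, the endpoint terms cancel at each vertex in $\Omega$. On $\partial\Omega$, where $F=1$, the same condition shows that they sum to $\Phi$. Hence
$$\int_\Omega\bigl((F\psi)'\bigr)^2\le\Phi.\tag{6}$$

If $\Omega$ is unbounded, do the same with $F_n=\min\{F,(n-d/n)_+\}$, $n\ge1$. This function has bounded support, equals $1$ on $\partial\Omega$, and satisfies $F_n'^2\le(V-E)F_n^2+n^{-2}$. So $\int_\Omega((F_n\psi)')^2\le\Phi+n^{-2}\|\psi\|_2^2$. On any bounded set $F_n=F$ for large $n$, and (6) follows again.

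Now integrate $(F\psi)'$ along a shortest path from $b$ to $x$. This path lies in $\overline\Omega$, so Cauchy–Schwarz and (6) give (1). ∎

**Proof of Theorem 2.** Let $u(t)=\sum_j\psi_j(t)^2$. Then
$$u(0)\ge\psi(b)^2,\qquad u'(0)=2\Phi,\qquad u''\ge-2\sum_j(E-V)\psi_j^2,$$
where $V$ is evaluated on the $j$th collar in the $j$th term. Taylor's formula
$$\int_0^\ell u=\ell u(0)+\frac{\ell^2}2u'(0)+\frac12\int_0^\ell(\ell-t)^2u''(t)\,dt$$
therefore gives $u(0)/\ell+\Phi\le K$. By (1) and Cauchy–Schwarz,
$$e^{2\rho(x)}\psi(x)^2\le\Bigl(\sqrt{u(0)}+\sqrt{d(x)\Phi}\Bigr)^2\le(\ell+d(x))\Bigl(\frac{u(0)}\ell+\Phi\Bigr)\le(\ell+d(x))K.$$
This is (2), and (3) follows. ∎

**Remark (collars inside the tunneling region).** One could instead read the segments in (HM) as pointing into $\mathcal T_E$. Theorem 2 covers this reading too. Suppose that
$$B=\{y\in\mathcal T_E:\operatorname{dist}(y,\partial\mathcal T_E)\le\ell\}$$
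consists of finitely many disjoint vertex-free segments of length $\ell$. Take $\Omega=\mathcal T_E\setminus B$ and $\mu=0$ in (3). For $x\in\Omega$ this gives exactly the printed prefactor:
$$|\psi(x)|\le\frac{\sqrt{\operatorname{dist}(x,\partial\mathcal T_E)}}\ell\,\|\psi\|_{L^2(B)}\,e^{-\rho_A(x,B)}.$$
Here $\rho_A(x,B)$ cannot be replaced by $\rho_A(x,\partial\mathcal T_E)$. For $\mathcal T_E=(0,\infty)$, $V-E=\kappa^2$ and $\psi(y)=e^{-\kappa y}$, that would give $1\le\ell^{-1}\sqrt{x/(2\kappa)}$, which is false for large $\kappa$.

## 3. Equality in Theorem 1

Fix any $E,\ell,d,p>0$, and put $\alpha=\sqrt{d/p}$ and $\beta=\alpha+d$. We use the classical explicit solution for an inverse fourth-power potential. On $(\alpha,\beta]$ define
$$V(y)=E+\frac{\beta^2}{y^4},\qquad \psi(y)=\frac y\alpha\exp\Bigl(\frac\beta y-\frac\beta\alpha\Bigr).$$
Differentiation gives
$$\psi''=(V-E)\psi,\qquad\psi'(\beta)=0,\qquad\psi(\alpha)=1,\qquad\psi'(\alpha)=-d/\alpha^2=-p.$$
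To the left of $\alpha$ put $V=0$ and $\psi(\alpha-t)=c_p(t)$. Choose $L>\ell$ with $c_p'(L)=0$.

Then $\psi$ is an eigenfunction on $\Gamma=[\alpha-L,\beta]$. Its tunneling region is $(\alpha,\beta]$, its flux is $\Phi=p$, and $\rho(y)=\beta/\alpha-\beta/y$. At $x=\beta$ we have $d(x)=d$ and
$$e^{\rho(x)}\psi(x)=\frac\beta\alpha=1+\sqrt{dp},\qquad\|\psi\|_{L^2(I)}^2=\int_0^\ell c_p^2.\tag{7}$$
After multiplying $\psi$ by a constant, we see that equality in (1) occurs for all prescribed positive values of $d$, $\psi(b)$ and $\Phi$.

**Continuous potentials and no leaves.** Section 3 of [HM2] takes $V$ continuous, and that paper reduces to graphs without leaves. The values (7) can be approached within this class as well.

For large $n$, modify $V$ by linear interpolation within distance $1/n$ of $\alpha$ and of $\beta$, to get a continuous $V_n\ge0$ with $V_n(\alpha)=E$ and $V_n(\beta)=E+n^{-2}$. Extend $V_n$ by a constant to $[\beta,\infty)$. Then $\{V_n>E\}=(\alpha,\infty)$.

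Let $\psi_n$ be the solution that equals $\psi(\beta)e^{-(y-\beta)/n}$ for $y\ge\beta$. Its Cauchy data at $\beta$ converge to those of $\psi$, and $V_n\to V$ in $L^1(\alpha-\ell,\beta)$. Hence $\psi_n\to\psi$ uniformly on $[\alpha-\ell,\beta]$, and $\rho_n(\beta)\to\rho(\beta)$.

Finally, cut the line at a critical point of $\psi_n$ to the left of $\alpha-\ell-1$. Attach there a loop of length $2\pi/k$ with zero potential, carrying one full period of the cosine. This produces an eigenfunction on a graph without leaves that satisfies all the hypotheses of [HM2].

## 4. Proof of Theorem 3

Rescale so that $\ell=1$. This replaces $k,d,p$ by $k\ell,\,d/\ell,\,p\ell$, and (4) becomes
$$\bigl(d^{-1/2}+\sqrt p\bigr)^2\le\int_0^1c_p^2\qquad(p\ge0).\tag{8}$$
Since $c_k^2=1+\sin2kt$, the case $p=k$ of (8) implies
$$\bigl(d^{-1/2}+\sqrt k\bigr)^2\le1+1/k.\tag{9}$$

**Necessity.** Apply (HM) to the examples of Section 3. By (7) this gives (8) for $p>0$, and hence for $p=0$ by continuity.

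**Sufficiency.** Assume (8), and let $u=\sum_j\psi_j^2$. If $u(0)=0$, then $\psi(b)=\Phi=0$, so $\psi(x)=0$ by (1). Otherwise normalize so that $u(0)=1$, and put $p=\Phi\ge0$. By (1), $e^{\rho(x)}|\psi(x)|\le1+\sqrt{dp}$. It therefore suffices to prove
$$\bigl(d^{-1/2}+\sqrt p\bigr)^2\le\int_0^1u.\tag{10}$$

We use Sturm's comparison argument on $R=\sqrt u$, which has $R(0)=1$ and $R'(0)=p$. Where $R>0$, Cauchy–Schwarz gives $R'^2\le\sum_j\psi_j'^2$. Since $V\ge0$, it follows that
$$RR''=\tfrac12u''-R'^2\ge-k^2R^2.$$
So the Wronskian $R'c_p-Rc_p'$, which starts at zero, is nondecreasing as long as $R$ and $c_p$ are positive. Thus $R/c_p$ is nondecreasing there, and $R$ cannot vanish before $c_p$ does. Let $\tau$ be the first positive zero of $c_p$, so that $\pi/2\le k\tau<\pi$. We have shown that
$$R\ge c_p\ge0\quad\text{on }[0,\min(1,\tau)].$$

If $\tau\ge1$, then (10) follows from (8).

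If $\tau<1$, then $k>\pi/2$, so the right side of (9) is less than $1.64$. This forces $k<1.64$ and $d^{-1/2}<0.03$. The equation $c_p(\tau)=0$ gives
$$p=k\tan(k\tau-\pi/2)<1.64\tan(0.07)<0.12.$$
So the left side of (10) is less than $(0.03+0.35)^2<0.15$. The right side is at least
$$\int_0^{\pi/(2k)}\cos^2kt\,dt=\frac\pi{4k}>0.47.$$
This proves (10) in both cases.

**The explicit ranges.** Suppose $k\le1$ and $d\ge12$. Then $c_p(t)\ge\cos t+p\sin t\ge0$ on $[0,1]$, so
$$\int_0^1c_p^2\ge0.72+0.70p+0.27p^2.$$
On the other hand,
$$\bigl(d^{-1/2}+\sqrt p\bigr)^2\le\frac4d+\frac{4p}3\le\frac13+\frac{4p}3.$$
The difference of these bounds is at least $0.38-0.64p+0.27p^2$, which is positive because its discriminant is negative. So (8) holds.

If $k^2\ge3$, then $k>1+1/k$, so (9) fails.

If $d\le3$, take $p=1$. Since $|c_1(t)|\le1+t$,
$$\int_0^1c_1^2\le\frac73<\bigl(1+3^{-1/2}\bigr)^2,$$
so (8) fails.

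Finally, take $p=k$ in Section 3. Since $c_k^2\le2$, the left side of (HM) is at least $\sqrt{k/2}$ times the right side. This ratio is unbounded as $k\to\infty$. ∎

## References

[A] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations*, Mathematical Notes 29, Princeton University Press, 1982.

[AP] S. Akduman and A. Pankov, Exponential estimates for quantum graphs, *Electron. J. Differential Equations* 2018, No. 162, 1–12.

[HM1] E. M. Harrell II and A. V. Maltsev, On Agmon metrics and exponential localization for quantum graphs, *Comm. Math. Phys.* 359 (2018), 429–448; arXiv:1508.06922.

[HM2] E. M. Harrell II and A. V. Maltsev, Localization and landscape functions on quantum graphs, *Trans. Amer. Math. Soc.* 373 (2020), 1701–1729; arXiv:1803.01186.

[HeS] B. Helffer and J. Sjöstrand, Multiple wells in the semi-classical limit I, *Comm. Partial Differential Equations* 9 (1984), 337–408.

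[HiS] P. D. Hislop and I. M. Sigal, *Introduction to Spectral Theory*, Springer, 1996, Chapter 3.

[L] L. Lithner, A theorem of the Phragmén–Lindelöf type for second-order elliptic operators, *Ark. Mat.* 5 (1964), 281–285.

[S] S. Steinerberger, Effective bounds for the decay of Schrödinger eigenfunctions and Agmon bubbles, arXiv:2110.01163.
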